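# Multidimensional magnetic Schrödinger operator. Full-rank case without microhyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the error in the magnetic Weyl formula for a $d$-dimensional Schrödinger operator whose magnetic field has full rank. Here $h$ is the Planck constant, $\mu$ is the strength of the field, and $1\le\mu\le ch^{-1}$. The estimate needs no non-degeneracy assumption, allows all resonances, and holds for coefficients in the Zygmund class $\mathcal C^3_*$. It gives the remainder $O(\mu^{-1}h^{1-d})$ under plain microhyperbolicity. For $d\ge6$ we obtain the same remainder for an open dense set of smooth fields and potentials, as conjectured by Ivrii. The exponent in our estimate and the smoothness exponent $3$ are both optimal.

## 0. Introduction

### 0.1. Preface

We study the operator
$$A=\sum_{j,k\le d}P_jg^{jk}(x)P_k+V(x),\qquad P_j=hD_j-\mu V_j(x),\qquad 0<h\le1,\quad 1\le\mu\le ch^{-1},\tag{0.1}$$
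with real coefficients and symmetric $g=(g^{jk})$. Its magnetic intensity is the matrix $F=(F_{jk})$, $F_{jk}=\partial_kV_j-\partial_jV_k$. In the unit ball we assume
$$g\ge c^{-1},\qquad d=2r,\qquad |F^{-1}|\le c,\tag{0.2}$$
and we write $\pm if_j$, $f_j>0$, for the eigenvalues of $gF$. We let $A$ be any self-adjoint operator in $L^2(\mathcal X)$, $\mathcal X\supset B(0,1)$, which is given by (0.1) on $C_0^\infty(B(0,1))$ and satisfies $A\ge-c$. Let $e(x,y,\tau)$ be the kernel of its spectral projector.

Freezing the coefficients gives the Landau levels $E_\alpha=V+\mu h\sum_j(2\alpha_j+1)f_j$, $\alpha\in\mathbb Z_+^r$, and the magnetic Weyl expression
$$\mathcal N^{\rm MW}(x,\tau)=(2\pi)^{-r}(\mu h)^r\,|\det F(x)|^{1/2}\,\#\{\alpha:E_\alpha(x)\le\tau\}.\tag{0.3}$$
For a real function $\psi$ supported in $B(0,\frac12)$ we want to estimate
$$\mathsf R=\Bigl|\int\bigl(e(x,x,0)-h^{-d}\mathcal N^{\rm MW}(x,0)\bigr)\psi(x)\,dx\Bigr|.\tag{0.4}$$
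For large $\mu h$ all Landau levels are positive, so (0.1) covers the whole range in which the main term is nonzero.

Ivrii [I1] (see also [I4, Chapter 19]) proved the sharp estimate
$$\mathsf R\le C\mu^{-1}h^{1-d}\tag{0.5}$$
under a condition called $\mathfrak N$-microhyperbolicity, and the estimate $O(h^{1-d})$ under plain microhyperbolicity. These theorems concern two framing approximations of $A$. To give (0.5) for all $\mu\le\epsilon h^{-1}$ they need third derivatives with a logarithmic modulus of continuity.

Microhyperbolicity is not a generic property. The last section of [I1] allows it to fail. However, that section excludes multiple $f_j$, and it gives at best $O(h^{1-d})$ when a relation $f_i=f_j+f_k$ occurs. In [I2, Conjecture 1(iii)] Ivrii conjectured that, for fixed $g$ and full rank, (0.5) holds outside a closed nowhere dense set of smooth potentials. He treated $d=4$ there, and $d=2$ in [I3]. We know of no earlier proof for $d\ge6$.

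Without non-degeneracy, the estimate $O(\mu h^{1-d})$ with the ordinary Weyl term is proved in [So, Mi]. For $\mu h=1$ see also [De, Ch, Ko], which give the leading term and expansions for smooth functions of $A$ or for spectral gaps.

Our results use a function $\gamma(x)\ge0$, defined in Subsection 0.2, which measures microhyperbolicity at $x$.

1. For coefficients in $\mathcal C^3_*$, and for the operator $A$ itself,
$$\mathsf R\le Ch^{-d}\int_{B(0,3/4)}\min\bigl(\mu^{-1}h\,\gamma(x)^{-4},\ \mu h+h^{1/2}\bigr)\,dx\tag{0.6}$$
(Theorem 4.5). Hence plain microhyperbolicity already gives (0.5), with no correction term.
2. Estimate (0.5) survives in the borderline case $\operatorname{mes}\{\gamma\le t\}=O(t^4)$, provided resonances do not concentrate where $\gamma$ is small (Theorem 4.7).
3. The full-rank case of the conjecture above holds in every even dimension $d\ge6$ (Theorem 5.2).
4. In (0.6) the exponent $4$ cannot be lowered, and $\mathcal C^3_*$ cannot be replaced by $C^l$ with $l<3$ (Propositions 6.1 and 6.2).

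We do not recover the generic result of [I2] for $d=4$. We also do not treat the Schrödinger–Pauli operator with $\mu h\gg1$, which is considered in [I1].

### 0.2. Dynamics and microhyperbolicity

A classical particle rotates quickly in $r$ planes, with actions $\lambda_j$. Its centre drifts slowly under the Hamiltonian $V+\sum\lambda_jf_j$. Microhyperbolicity says that this drift does not stop.

The following definition makes sense at multiple eigenvalues too. Consider vector fields $Z$ and numbers $\kappa$ such that, at the point $x$, we have $|Z|+|DZ|+|\kappa|\le1$ and $\mathcal L_ZF=0$. Here $\mathcal L_Z$ is the Lie derivative, and $g$ is a contravariant tensor. Put
$$\gamma(x)=\max_{Z,\kappa}\ \lambda_{\min}\begin{pmatrix}ZV+\kappa V&0\\0&\mathcal L_Zg+\kappa g\end{pmatrix}(x).\tag{0.7}$$
A $C^2$ change of coordinates changes $\gamma$ by a bounded factor. We will see that, when the $f_j$ are uniformly separated,
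$$\gamma\asymp\min_{\lambda_j\ge0}\Bigl(\bigl|V+\sum\lambda_jf_j\bigr|+\bigl|\nabla V+\sum\lambda_j\nabla f_j\bigr|\Bigr).\tag{0.8}$$
For constant $g$ and $F$ we have $\gamma\asymp|\nabla V|+\max(V,0)$.

### 0.3. Resonances

Only resonances of orders two and three will matter. We measure the distance to them by
$$\Delta(x)=\min\bigl\{1,\ |f_i-f_j|\ (i\ne j),\ |f_i-f_j-f_k|\bigr\}.\tag{0.9}$$
If $g$ and $F$ are constant we put $\Delta=1$ instead.

### 0.4. Regularity assumptions

The Zygmund class $\mathcal C^k_*=B^k_{\infty,\infty}$ consists of the $C^{k-1}$ functions whose derivatives $f$ of order $k-1$ satisfy $|f(x+u)+f(x-u)-2f(x)|\le C|u|$. It contains $C^{k-1,1}$. We assume that $V_j\in C^1$ and
$$g,\ F,\ V,\ \psi\ \text{ have norms at most $c$ in }\mathcal C^3_*(B(0,1)).\tag{0.10}$$

We use the following standard facts [Tr]. These classes are algebras, they are preserved by $\mathcal C^{k+1}_*$ diffeomorphisms, and Schauder estimates hold in them. For $f\in\mathcal C^3_*$ and $0<s\le1$, mollification gives
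$$f=f'+f'',\qquad \|f'\|_{C^j}\le Cs^{3-j}\ \ (j\ge4),\qquad\|f''\|_{C^j}\le Cs^{3-j}\ \ (j\le2).\tag{0.11}$$

Constants depend only on $c$ and $d$ unless stated otherwise. We write $\|\cdot\|_p$ for Schatten norms, and
$$b=\mu h,\qquad\hbar=\mu^{-1}h .$$

### 0.5. Plan of the paper

We work with resolvents and treat all values of $\mu$ at once. Section 1 makes $F$ constant. Section 2 compares the resolvent with its frozen version. Section 3 improves this comparison by a complex shift along $Z$. Section 4 passes to the spectral projector and proves the main theorems. Section 5 treats generic data, and Section 6 contains the examples.

Several tools are borrowed. Successive approximations with frozen coefficients and partitions by a scaling function are Ivrii's. Complex translation of microhyperbolic systems is used in [DS, ADF], and it is related to Mourre's method [Mo]. Pseudoanalytic extension of rough functions is due to Dyn'kin [Dy], the matrix algebra in Proposition 2.3 to Jaffard [Ja], and the truncated contour to Pleijel [Pl].

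## 1. Canonical form

### 1.1. Microhyperbolicity

Let $Z_\ell$ be a vector field with $Z_\ell(x)=\ell$ and $DZ_\ell(x)=-\frac12F^{-1}(\ell\cdot\nabla F)$. Put $\mathbf F=g^{1/2}Fg^{1/2}$ and $\mathsf g_k=g^{-1/2}(\mathcal L_{Z_{e_k}}g)g^{-1/2}$. For a real symmetric matrix $\rho$ define
$$\Theta(x,\rho)=\bigl([\mathbf F,\rho],\ \Theta_0\bigr),\qquad\Theta_0=\bigl(V+\operatorname{tr}\rho,\ (\partial_kV+\operatorname{tr}\rho\,\mathsf g_k)_{k\le d}\bigr)\in\mathbb R^{d+1}.\tag{1.1}$$

**Proposition 1.1.** *We have $\gamma(x)\asymp\min_{\rho\ge0}|\Theta(x,\rho)|$, and the minimizers are bounded.*

*Proof.* The condition $\mathcal L_ZF(x)=0$ means that $DZ=DZ_\ell+F^{-1}q$, where $\ell=Z(x)$ and $q$ is symmetric. Write the least eigenvalue in (0.7) as the minimum of the pairings with normalized matrices $\operatorname{diag}(\rho_0,g^{-1/2}\rho g^{-1/2})\ge0$.

The pairing is linear in $(\kappa,\ell,q)$. Its coefficients are $\rho_0V+\operatorname{tr}\rho$, then $\rho_0\partial_kV+\operatorname{tr}\rho\,\mathsf g_k$, and finally $\pm g^{1/2}[\rho,\mathbf F^{-1}]g^{1/2}$. By the minimax theorem, $\gamma$ is comparable to the least norm of these coefficients subject to $\rho_0+\operatorname{tr}\rho=1$.

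If $\rho_0$ is small, the first coefficient is at least $\frac12$. Otherwise we divide by $\rho_0$. Minimizers are bounded because $\Theta(x,0)$ is bounded. ∎

If the $f_j$ are separated, we may replace $\rho$ by its average over the group $e^{t\mathbf F}$. This average equals some $\lambda_jf_j/2$ on the $j$-th eigenplane, and first-order perturbation theory gives (0.8). The formula for constant $g,F$ is immediate.

We now recall the definitions of [I1], where $V\le-\epsilon$. Take a $C^1$ frame of complex momenta $\zeta_j$ in which $F$ has the standard constant form, and in which $g=\sum a_{jk}\bar\zeta_j\zeta_k$ is block diagonal. The blocks $\mathfrak m$ collect nearly equal $f_j$. Put $w(\zeta)=-\sum\nabla(a_{jk}/V)\bar\zeta_j\zeta_k$.

The operator is *microhyperbolic* if the following holds. For each distribution $(\tau_{\mathfrak m})$ of the kinetic energy $-V$ among the blocks, there is a unit vector $\ell$ with $\ell\cdot w(\zeta)\ge\epsilon$ for all $\zeta$ having this distribution. It is *$\mathfrak N$-microhyperbolic* if $\ell$ depends only on the distribution among certain unions of blocks. A problem in [I1] asks whether these notions coincide.

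**Proposition 1.2.** *At a microhyperbolic point one vector $\ell$ serves all distributions. Hence the two notions coincide. Moreover, $\gamma\ge\epsilon'>0$ at such a point.*

*Proof.* We extend the convexity argument that [I1] uses for simple eigenvalues. Let $C_{\mathfrak m}$ be the convex hull of the values of $w$ on vectors of unit energy in the block $\mathfrak m$.

Every point of the convex hull $C$ of $w$ over the energy shell belongs to some set $\sum\tau_{\mathfrak m}C_{\mathfrak m}$. This set is the convex hull of $w$ over one distribution, so its points have norm at least $\epsilon$. Take $\ell$ in the direction of the point of $C$ nearest to $0$.

Now choose $Z$ with $Z(x)=\ell$ whose Lie derivative annihilates the frame at $x$. Then $\mathcal L_ZF=0$ and $\mathcal L_Zg=\sum(\ell\cdot\nabla a_{jk})\bar\zeta_j\zeta_k$ at $x$. For $\kappa=-ZV/V-\epsilon_1$ with small $\epsilon_1$, both blocks in (0.7) are positive. ∎

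### 1.2. Reduction of the magnetic field

Let $J$ be the standard symplectic matrix. The next statement is the Zygmund version of the Darboux theorem of [BD].

**Proposition 1.3.** *Near each point there are coordinates of class $\mathcal C^4_*$ in which $F=J$.*

*Proof.* After a linear change and a dilation, $F-J$ is as small as we like in $\mathcal C^3_*(B(0,2))$. It has a primitive $\alpha$ which is small in $\mathcal C^4_*(B(0,1))$. Indeed, take the radial primitive, make it divergence free by solving a Poisson equation, and apply the interior Schauder estimate. Cut $\alpha$ off and regard it as a form on a flat torus.

Let $\omega$ be the 2-form of $J$. Then $(\mathrm{id}+u)^*\omega=\omega+d(\iota_u\omega)+u^*\omega$, and $u^*\omega$ is exact. So it suffices to solve
$$\iota_u\omega=\alpha-d^*(dd^*+d^*d)^{-1}u^*\omega .$$
Since $u^*\omega$ is quadratic in $Du$, the right side is a contraction in a small ball of $\mathcal C^4_*$. ∎

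By a finite partition of unity we may work in one chart. We take a ball $\Omega$ with $\operatorname{supp}\psi\subset\frac12\Omega$, such that $2\Omega$ lies in the chart and inside the original ball $B(0,\frac34)$. After a gauge transformation the $V_j$ are linear, and we write $\Pi_j$ for $P_j$. In $2\Omega$,
$$A=\varrho^{-1}\mathbf P^*\mathbf a\mathbf P,\qquad\mathbf P=(1,\Pi_1,\dots,\Pi_d)^T,\qquad\mathbf a=\varrho\operatorname{diag}(V,g),\tag{1.2}$$
where $\varrho\in\mathcal C^3_*$ is the Jacobian. We extend $g,V,\varrho$ to $\mathbb R^d$ so that they are constant outside a compact set and keep their bounds.

From now on $\gamma$ is computed in this chart. The fields $Z$ in (0.7) can be taken affine and symplectic, and $\gamma$ is Lipschitz.

### 1.3. Pilot-model

Define $Q=\pm J\Pi$ by $[\Pi_j,Q_k]=-ib\delta_{jk}$. Then the guiding centre $x-\mu^{-1}Q$ commutes with $\Pi$. Put $\Lambda=(1+\sum\Pi_j^2)^{1/2}$, and let $\mathscr H^k$ be the Sobolev spaces defined by $\Lambda$.

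We have $L^2(\mathbb R^d)=L^2(\mathbb R^r)\otimes L^2(\mathbb R^r)$, with $\Pi$ acting in the first factor. For an operator $T$ in that factor put $\mathcal T(T)=(2\pi)^{-r}b^r\operatorname{tr}T$. Then
$$h^d\operatorname{Tr}\phi T=\mathcal T(T)\int\phi\,dx,\qquad h^d\|T1_S\|_p^p\le\operatorname{mes}(S)\,\mathcal T(|T|^p)\quad(p\ge2).\tag{1.3}$$
The inequality follows from the identity and Jensen's inequality.

The oscillator $H_y=\sum g^{jk}(y)\Pi_j\Pi_k+V(y)$ has eigenvalues $E_\alpha(y)$. Fixing all indices but $\alpha_1$, we get
$$n(y,t):=b^r\#\{\alpha:|E_\alpha(y)|\le t\}\le C(b+t)(1+t)^{r-1}.\tag{1.4}$$

Let $\eta_*>0$ solve $\eta_*(b+\eta_*)=h$, and put $\gamma_*=(\eta_*/\mu)^{1/4}$. Then
$$\eta_*\asymp\min(\mu^{-1},h^{1/2}),\qquad\eta_*\le\min(\mu^{-1},\gamma_*^2),\qquad\hbar\gamma_*^{-4}=b+\eta_*\asymp b+h^{1/2}.\tag{1.5}$$
We fix $m=2d+4$. We assume that $h$ is small; for the remaining $h$ the theorems follow from the a priori bound in Proposition 4.1.

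## 2. Successive approximations

### 2.1. Framework

Let $B$ be a ball of radius $\sigma$, $\gamma_*\le\sigma\le1$. A *datum* consists of a complex function $\varrho$ and a complex symmetric matrix function $\mathbf b=\operatorname{diag}(v,\mathbf g)$ on $\mathbb R^d$.

**Definition 2.1.** Let $0<\eta\le1$. A datum is *$\eta$-admissible* if the following hold.

(i) The functions $\mathbf b,\varrho$, their first derivatives, and $\eta$ times their second derivatives are bounded by $C$. Also $\operatorname{Re}\mathbf g\ge C^{-1}$ and $\operatorname{Re}\varrho\ge C^{-1}$.

(ii) For some $\omega$ with $|\omega|=1$ we have $\operatorname{Re}\omega\mathbf b\ge\eta/C$ everywhere and $\operatorname{Re}\omega\mathbf b\le C\sqrt\eta$ on $2B$.

For the lower bound in (ii) it is enough that $\operatorname{Re}\omega\mathbf g\ge0$ and $\operatorname{Re}\omega v\ge\eta/C$. To see this, replace $\omega$ by $\omega+\epsilon\eta$ and normalize.

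Let $\mathbf e$ be the first basis vector of $\mathbb C^{d+1}$. Put
$$L=\mathbf P^*\mathbf b\mathbf P,\qquad\mathbf G=\mathbf PL^{-1}\mathbf P^*,\qquad R=L^{-1}\varrho=\mathbf e^*\mathbf G\mathbf e\varrho .$$
By the Lax–Milgram lemma, $\|\mathbf G\|\le C/\eta$. A subscript $y$ means that the datum is frozen at $y$. With $\mathbf d=\mathbf b-\mathbf b(y)$ we have
$$\mathbf G=\mathbf G_y-\mathbf G_y\mathbf d\,\mathbf G=\mathbf G_y-\mathbf G\,\mathbf d\,\mathbf G_y.\tag{2.1}$$
For $\psi$ supported in $\frac32B$, our object is
$$\mathsf D=h^d\operatorname{Tr}R^m\psi-\int\psi(y)\,\mathcal T(R_y^m)\,dy.\tag{2.2}$$
We put $\|\psi\|_{(\eta)}=\sum_{j\le2}\eta^j\sup|\nabla^j\psi|$ and $\varkappa(y)=\mathcal T(|\eta L_y^{-1}\Lambda|^{m-1})$.

### 2.2. Estimates of the resolvent

**Proposition 2.2.** *For an $\eta$-admissible datum, $\varkappa(y)\le C(b+\eta)$ on $2B$.*

*Proof.* The bound $\varkappa\le C\mathcal T(\Lambda^{1-m})\le C$ follows from coercivity alone. So let $\eta$ be small.

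Write $\omega\mathbf b(y)=\mathbf b'+i\mathbf b''$ with real matrices, so that $\eta'\le\mathbf b'\le C\sqrt\eta$ with $\eta'=\eta/C$. Since $\operatorname{Re}\mathbf g\ge C^{-1}$, the second block of $\mathbf b''$ is definite. Consider
$$\mathbf b_\zeta=\eta'+i\mathbf b''+\zeta\eta^{-1/2}(\mathbf b'-\eta'),\qquad\operatorname{Re}\zeta\ge0,\quad|\zeta|\le\epsilon .$$
Here $\operatorname{Re}\mathbf b_\zeta\ge\eta'$, so the corresponding quantity $\varkappa_\zeta$ is bounded by $C$.

For imaginary $\zeta$ the operator is $\eta'\Lambda^2+iH$, where $\pm H$ is a real elliptic oscillator. By the resolvent identity we may replace it by $\eta'+iH$, and then (1.4) gives $\varkappa_\zeta\le C(b+\eta)$.

The function $\log\varkappa_\zeta$ is subharmonic. Seen from $\zeta=\sqrt\eta$, the arc $|\zeta|=\epsilon$ has harmonic measure $O(\sqrt\eta)$. Hence $\varkappa(y)\le C(b+\eta)^{1-C\sqrt\eta}\le C(b+\eta)$. ∎

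Put $\varepsilon=h/(b+\eta)$. Tile $\mathbb R^d$ by cubes of side $\varepsilon$ with indicator functions $1_j$, $j\in\mathbb Z^d$, the cube $1_0$ being centred at $y$. Let $N=N(d)$ be large.

**Proposition 2.3.** *If $\eta\ge C_0\eta_*$ with $C_0$ large, then $\mathbf G$ and every frozen $\mathbf G_y$ satisfy*
$$\|1_j\mathbf G1_k\|\le C\eta^{-1}\langle j-k\rangle^{-N}.\tag{2.3}$$

*Proof.* For $\mathbf G_y$ it suffices to prove $\|\operatorname{ad}_{x_i}^N\mathbf G_y\|\le C\varepsilon^N/\eta$. Indeed, between sets separated by a distance $s$ in $x_i$, division of a kernel by $(x_i-x_i')^N$ is a Schur multiplier of norm $O(s^{-N})$.

We have $[x_i,\mathbf P]=O(h)\mathbf P$ with a constant matrix. So each commutator costs a factor $Ch/\eta$, which settles the case $\eta\ge b$.

Let $\eta\le b$, so that $\varepsilon\asymp\mu^{-1}$. Put $K=(L_y+M)^{-1}$ with a large constant $M$, and $n=N+1$. Then
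$$L_y^{-1}=\sum_{j=1}^{2n}M^{j-1}K^j+M^{2n}K^nL_y^{-1}K^n .$$
In the sum each commutator costs $Ch\le C\varepsilon$. In the last term we use that $\operatorname{ad}_{x_i}=\mu^{-1}\operatorname{ad}_{Q_i}$ on functions of $\Pi$. The operators $\Pi^\alpha K^n$ and $K^n\Pi^\alpha$ are bounded for $|\alpha|\le n$, so the required bound follows.

Now let $y_k$ be the centres of the cubes. By (2.1),
$$\mathbf G(1+T)=\sum_k\mathbf G_{y_k}1_k,\qquad T=\sum_k(\mathbf b-\mathbf b(y_k))\mathbf G_{y_k}1_k .$$
The norm $\sup_{j,k}\langle j-k\rangle^N\|1_jT1_k\|$ is submultiplicative up to a constant. By the frozen estimate with $N+1$ in place of $N$, this norm of $T$ is at most $C\varepsilon/\eta\le C/C_0$. The Neumann series gives (2.3). ∎

Define
$$\mathcal E(\eta)=\min\Bigl(b+\eta_*,\ \frac{h^2}{(b+\eta)\eta^2}\Bigr).$$
The two expressions agree at $\eta=\eta_*$.

**Proposition 2.4.** *For an $\eta$-admissible datum, $R^m\psi$ is of trace class, $\mathsf D$ is holomorphic in the datum, and*
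$$|\mathsf D|\le C\|\psi\|_{(\eta)}\,\eta^{-m}\sigma^d\,\mathcal E(\eta).\tag{2.4}$$
*If $\eta\ge C_0\eta_*$, then*
$$|\mathsf D|\le C\|\psi\|_{(\eta)}\,\eta^{-m}(\varepsilon/\eta)^2\int_{2B}\varkappa(y)\,dy.\tag{2.5}$$

*Proof.* Let first $\eta\ge C_0\eta_*$, and put $T=\mathbf e^*\mathbf G_y$. By (1.3), $h^d\|T1_k\|_{m-1}^{m-1}\le\varepsilon^d\eta^{1-m}\varkappa(y)$. Interpolation with (2.3) gives
$$\|1_jT1_k\|_m\le Cn\langle j-k\rangle^{-N/m},\qquad n^m=h^{-d}\varepsilon^d\eta^{-m}\varkappa(y).$$
By (2.1),
$$R=T(1-\mathbf d\,\mathbf G)\mathbf e\varrho=T(1-\mathbf d\,\mathbf G_y+\mathbf d\,\mathbf G\,\mathbf d\,\mathbf G_y)\mathbf e\varrho.\tag{2.6}$$
On the $k$-th cube $|\mathbf d|\le C\varepsilon\langle k\rangle$, and $\mathbf d$ differs from its linear part by $O(\varepsilon^2\langle k\rangle^2/\eta)$.

Multiply $m$ factors (2.6) and apply Hölder's inequality. The off-diagonal decay absorbs the powers of $\langle k\rangle$, and we get $\|R^m1_0\|_1\le Cn^m$. Summing over cubes,
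$$h^d\|R^m\psi\|_1\le C\eta^{-m}(b+\eta)\sigma^d\sup|\psi|.\tag{2.7}$$
This bound does not use second derivatives of the datum.

Next insert the Taylor expansions of $\mathbf b,\varrho,\psi$ at $y$ into $\operatorname{Tr}1_0R^m\psi1_0$. The term of order zero is $h^{-d}\varepsilon^d\psi(y)\mathcal T(R_y^m)$. The terms of order one vanish. Indeed, the reflection in $y$, combined with a gauge transformation, preserves $L_y$ and $1_0$ and changes the sign of $x-y$. All other terms are $O(n^m\|\psi\|_{(\eta)}(\varepsilon/\eta)^2)$.

Integration with respect to $\varepsilon^{-d}dy$ gives (2.5). Proposition 2.2 then gives (2.4).

Let now $\eta<\eta_1=C_0\eta_*$. Put $\zeta=\bar\omega\eta_1$ and $R_1=(L+\zeta\varrho)^{-1}\varrho$. The shifted datum is $\eta_1$-admissible, except possibly for its second derivatives, so (2.7) applies to $R_1$. Since $R^m=(1+\zeta R)^mR_1^m$, the first term in (2.2) is $O(\eta^{-m}(b+\eta_*)\sigma^d\sup|\psi|)$. So is the second, by Proposition 2.2.

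Finally, $R^m\psi$ is holomorphic in operator norm and locally bounded in trace norm. Hence its trace is holomorphic, and the same argument applies to the frozen term. ∎

### 2.3. The second approximation

In this subsection we take the real coefficients (1.2), $z=-it$, and $\mathbf b=\mathbf a-z\varrho\,\mathbf e\mathbf e^*$. This datum is $t$-admissible.

**Proposition 2.5.** *Let $C_0\mu^{-1}\le t\le\min(b,\sigma)$ and $|\nabla^j\psi|\le C\sigma^{-j}$ for $j\le2$. Then*
$$t^m|\mathsf D|\le C\hbar t^{-2}\int_{2B}\Bigl(\frac1{\mu t}+\frac t\sigma+\min\Bigl(1,\frac t{b\Delta(y)}\Bigr)\Bigr)dy.\tag{2.8}$$

*Proof.* Here $\varepsilon\asymp\mu^{-1}$ and $\varkappa\le Cb$. Put $H=H_y$, $G=(H-z)^{-1}$, and
$$\langle W,W'\rangle=\sum G^{j_1}WG^{j_2}W'G^{j_3},\qquad j_i\ge1,\quad j_1+j_2+j_3=m+2.$$
Continue the expansion (2.6) by one more step. The second derivatives of $\mathbf b$ and $\varrho$ are now bounded, so
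$$\mathsf D=h^d\varepsilon^{-d}\int\psi(y)\operatorname{Tr}1_0\langle W,W\rangle\,dy+O\Bigl(\mu^{-2}t^{-m-2}\Bigl(\frac1{\mu t}+\frac t\sigma\Bigr)\int_{2B}\varkappa\,dy\Bigr).\tag{2.9}$$
Here $W=\varrho(y)^{-1}\mathbf P^*\bigl((x-y)\cdot\nabla\mathbf b(y)\bigr)\mathbf P$.

Let $X=x-y-\mu^{-1}Q$, which commutes with $\Pi$. Then
$$W=\sum_kX_k\bigl(H_k+c_k(H-z)\bigr)+\mu^{-1}Y,\qquad H_k=\partial_{y_k}H_y,\quad c_k=\partial_k\log\varrho(y).\tag{2.10}$$
The operator $Y=\varrho(y)^{-1}\sum_k\mathbf P^*Q_k\,\partial_k\mathbf b(y)\mathbf P$ is an odd polynomial in $\Pi$ of degree at most three. By (1.3), for a function $T$ of $\Pi$,
$$h^d\varepsilon^{-d}\operatorname{Tr}1_0X_kT=-\mu^{-1}\mathcal T(Q_kT),\qquad h^d\varepsilon^{-d}\operatorname{Tr}1_0X_kX_lT=\mathcal T(q_{kl}T),$$
where $q_{kl}=\varepsilon^2\delta_{kl}/12+\mu^{-2}Q_lQ_k$ does not depend on $y$.

Consider a product of $j\ge m$ factors $G$ and of polynomials in $\Pi$ with bounded coefficients and total degree at most six. By Hölder's inequality, its trace $\mathcal T$ is at most
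$$Cb^r\sum_\alpha\langle E_\alpha\rangle^3|E_\alpha-z|^{-j}\le C\varkappa(y)\,t^{-j}.$$
So each term in the first integrand of (2.9) is $O(\mu^{-2}\varkappa t^{-m-2})$, and removing one factor $G$ gains a factor $t$. This disposes of the terms containing $c_k$.

Write polynomials in terms of the creation and annihilation operators of $H$. Commutation with $H$ multiplies a monomial by $2b\sum n_jf_j$, where $n_j$ is the change it makes in $\alpha_j$. Therefore
$$Y=[S,H],\qquad H_k=H_k^0+[S_k,H].$$
The operators $H_k^0$ commute with $H$ and with each other. The polynomials $S,S_k$ have coefficients $O((b\Delta)^{-1})$. If $g$ and $F$ are constant this holds with $\Delta=1$, because then $Y$ is linear and $H_k$ is scalar.

Since $G[S,H]G=GS-SG$, all terms containing $Y$ gain the factor $\min(1,t/b\Delta)$. So does $\langle H_k,H_l\rangle-\langle H_l,H_k\rangle$. It remains to treat
$$\langle H_k,H_l\rangle+\langle H_l,H_k\rangle=\partial_{y_k}\partial_{y_l}G^m+\sum_{j=1}^mG^j(\partial_{y_k}\partial_{y_l}H)G^{m+1-j}.$$
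The last sum gains a factor $t$. In the first term we integrate by parts twice in $y$, which gains $t^2/\sigma^2$. ∎

## 3. Microhyperbolic theory

Call a ball $B=B(\bar x,\sigma)$ *regular* if $4B\subset\Omega$ and $\gamma_*\le\sigma\le2\epsilon_0\gamma(\bar x)$, where $\epsilon_0$ is a small constant. Fix such a ball. Let $(Z,\kappa)$ realize $\gamma(\bar x)$, and let $\phi_s$ be the affine symplectic flow of $Z$.

Put $\mathcal D=\mathcal L_Z+\kappa'$, where $\kappa'=\kappa-Z\log\varrho(\bar x)$. Since $\mathcal D\mathbf a$ is bounded and Lipschitz,
$$\mathcal D\mathbf a\ge2\sigma\ \text{ on }8B,\qquad\mathcal D\mathbf a\ge-C\min(|x-\bar x|,1)\ \text{ on }\mathbb R^d.\tag{3.1}$$
Similarly $(\mathcal L_Z+\kappa)\operatorname{diag}(V,g)\ge2\sigma$ on $8B$.

### 3.1. Density of Landau levels

**Proposition 3.1.** *On a regular ball, $\int_{2B}n(y,t)\,dy\le C\sigma^{d-2}t(1+t)^r$.*

*Proof.* For $t\ge\sigma^2$ this follows from (1.4). For $t\le\sigma^2$, let $\lambda_n(y)$ be the eigenvalues of $H_y$ in increasing order. Only $O(b^{-r})$ of them matter.

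The oscillator with coefficients $(\phi_s^*V,\phi_s^*g)(y)$ is unitarily equivalent to $H_{\phi_sy}$. By the min-max principle, $e^{\kappa s}\lambda_n(\phi_sy)$ increases at rate at least $\epsilon\sigma$ for $y\in4B$ and $0\le s\le\sigma$. So $\lambda_n(\phi_sy)$ lies in $[-t,t]$ for a fraction $O(t/\sigma^2)$ of these $s$. Average over $s$ and use that $\phi_s$ preserves volume. ∎

### 3.2. Complex shift

Choose a smooth function $w\ge0$ which vanishes on $4B$ and is constant for $|x-\bar x|\ge2$. We require that $w\asymp\min(|x-\bar x|,1)^2$ outside $8B$ and that $|\nabla^jw|\le C(1+\sigma^{2-j})$. The *absorbing model* at $z=-it$ is
$$\mathbf b=\mathbf a+i\mathbf c,\qquad\mathbf c=t\varrho\,\mathbf e\mathbf e^*+wI.\tag{3.2}$$

We say that $\psi$ is *adapted* to $B$ if it is real, is supported in $B$, and $\psi(\bar x+\sigma\,\cdot)$ has norm at most $C$ in $\mathcal C^3_*$.

**Proposition 3.2.** *Let $B$ be regular, $\psi$ adapted to $B$, and $0<t\le\epsilon_1\sigma^2$. For the absorbing model,*
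$$t^m|\mathsf D|\le C\sigma^d\Bigl(\frac{h^2t}{\sigma^6(b+t)}+\mathcal J(t)\Bigr),\qquad\text{where}\quad\int_0^{\epsilon_1\sigma^2}\mathcal J(t)\frac{dt}t\le\hbar\sigma^{-7/2}.\tag{3.3}$$

*Proof.* (a) *The shift.* Fix a complex function $k\in C_0^\infty(-1,1)$ with $\int k(u)u^ndu=i^n$ for $0\le n\le3$. For $f=\psi,\mathbf b,\varrho$ and $0\le s\le s_1=\epsilon_1\sigma$ put
$$f_s=\int k(u)\,\phi_{su}^*f\,du,\qquad f^\flat_s=(\partial_s-i\mathcal L_Z)f_s=-s^{-1}\int\bigl((u-i)k(u)\bigr)'\phi_{su}^*f\,du .$$
As a function with values in $C^2$, $f_s$ is continuous for $s\ge0$ and smooth for $s>0$. Also $\mathbf b_s=\mathbf b+is\mathcal L_Z\mathbf b+O(s^2)$.

The kernel defining $f^\flat_s$ annihilates cubic polynomials. Taylor's formula and (0.11) therefore give, for $j\le2$,
$$|\nabla^j\mathbf b^\flat_s|+|\nabla^j\varrho^\flat_s|\le C(s^{2-j}+s^3\sigma^{-2-j}),\qquad|\nabla^j\psi^\flat_s|\le C\sigma^{-3}s^{2-j}.\tag{3.4}$$
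The term $s^3\sigma^{-2-j}$ comes from $w$.

(b) *Admissibility.* By (3.1) and the choice of $w$,
$$\operatorname{Im}(e^{i\kappa's}\mathbf b_s)=\mathbf c+s\mathcal D\mathbf a+O(s^2)\ge t\varrho\,\mathbf e\mathbf e^*+\sigma s,$$
provided $\epsilon_1$ is small. Put $\eta=t+\sigma s$. On $2B$ the left side is $O(t+s)=O(\sqrt\eta)$. So $(\mathbf b_s,\varrho_s)$ is $\eta$-admissible. Since $s\le\eta/\sigma$, (3.4) gives
$$\|\mathbf b^\flat_s\|_{(\eta)}+\|\varrho^\flat_s\|_{(\eta)}\le C\beta,\quad\beta=\frac{\eta^2}{\sigma^2}+\frac{\eta^3}{\sigma^5},\qquad\|\psi^\flat_s\|_{(\eta)}\le C\frac{\eta^2}{\sigma^5}.$$

(c) *The derivative in $s$.* The flow $\phi_s$ is implemented by unitary operators, so both terms in (2.2) are invariant under $\phi_s^*$. Hence the differential of $\mathsf D$ vanishes in the direction $\mathcal L_Z(\psi_s,\mathbf b_s,\varrho_s)$. By holomorphy it also vanishes in $i$ times this direction.

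Let $\mathsf D_s=\mathsf D(\psi_s,\mathbf b_s,\varrho_s)$. It follows that $\partial_s\mathsf D_s$ is the differential of $\mathsf D$ in the direction $(\psi^\flat_s,\mathbf b^\flat_s,\varrho^\flat_s)$. The datum remains $\eta$-admissible when we add $\zeta(\mathbf b^\flat_s,\varrho^\flat_s)$ with $|\zeta|\le\epsilon\eta/\beta$. Cauchy's estimate and Proposition 2.4 give
$$|\partial_s\mathsf D_s|\le C\sigma^d\eta^{-m}\Bigl(\frac{\eta^2}{\sigma^5}+\frac\eta{\sigma^2}\Bigr)\mathcal E(\eta).\tag{3.5}$$

We need an improvement when $C_0\eta_*\le\eta\le b$. On $2B$ all the data just used differ from $\mathbf a+i\eta\varrho\,\mathbf e\mathbf e^*$ by $O(\eta/\sigma)$. By the resolvent identity and Proposition 3.1,
$$\int_{2B}\varkappa\,dy\le C\sigma^{1-m}\int_{2B}\mathcal T\bigl(|\eta(H_y+i\eta)^{-1}\Lambda|^{m-1}\bigr)dy\le C\sigma^{d-m-1}\eta .$$
By (2.5), in this range we may replace $\mathcal E$ in (3.5) by $\mathcal E'(\eta)=\hbar\eta^{-2}\min(1,\sigma^{-m-1}\eta/b)$. For other $\eta$ put $\mathcal E'=\mathcal E$.

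(d) *Integration.* Integrate over $s$, using $ds=d\eta/\sigma$, and estimate $\mathsf D_{s_1}$ by (2.4). We obtain
$$\sigma^{-d}t^m|\mathsf D_0|\le C\Bigl(\frac t{\sigma^2}\Bigr)^m\mathcal E(\sigma^2)+C\int_t^{\sigma^2}\Bigl(\frac t\eta\Bigr)^m\Bigl(\frac{\eta^3}{\sigma^6}\mathcal E(\eta)+\frac{\eta^2}{\sigma^3}\mathcal E'(\eta)\Bigr)\frac{d\eta}\eta .$$
Since $\mathcal E(\eta)\le h^2/((b+\eta)\eta^2)$, the terms containing $\mathcal E$ give the first term in (3.3).

The term containing $\mathcal E'$ defines $\mathcal J$, up to a constant factor. Its integral with respect to $dt/t$ is at most $C\sigma^{-3}\int\eta\mathcal E'(\eta)\,d\eta$. In the last integral:

- the range $\eta\le C_0\eta_*$ contributes at most $Ch\eta_*\le C\hbar$;
- the range $\eta\ge b$ contributes at most $Ch^2/b=C\hbar$;
- the remaining range contributes at most $C\hbar\log(2/\sigma)$.

This proves (3.3). ∎

## 4. Tauberian theory

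Define measures on the energy axis by
$$\nu_\psi((-\infty,\tau])=h^d\int\psi\,e(x,x,\tau)\,dx,\qquad\nu^0_\psi((-\infty,\tau])=\int\psi\,\mathcal N^{\rm MW}(x,\tau)\,dx,$$
where the integrals are taken in the original coordinates. In the chart, $\int f\,d\nu^0_\psi=\int\psi(y)\mathcal T(f(H_y))\,dy$. Put
$$\Phi(z)=\int\frac{d\nu_\psi(\lambda)}{(\lambda-z)^m},\qquad\mathcal M_\psi(t)=\int\frac{t^m\,d\nu_\psi(\lambda)}{(\lambda^2+t^2)^{m/2}},$$
and define $\Phi^0,\mathcal M^0_\psi$ in the same way from $\nu_\psi^0$. We write $\mathcal M_B$ when $\psi$ is the indicator function of $B$. For $\psi\ge0$ and $t\le t'$,
$$\mathcal M_\psi(t)\le\mathcal M_\psi(t')\le(t'/t)^m\mathcal M_\psi(t).\tag{4.1}$$

Choose $M$ with $A\ge1-M$ and $V\ge1-M$. Let $\Gamma$ be the boundary of the rectangle $[-M,0]\times[-1,1]$. For $z\in\Gamma$ put $t=|z|$ on its right side and $t=1$ on the other sides.

The *plain model* is $\mathbf b=\mathbf a-z\varrho\,\mathbf e\mathbf e^*$. It is $t$-admissible.

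### 4.1. Localization

In this subsection $B$ has radius $\sigma\ge\gamma_*$, and $4B\subset2\Omega$. For concentric balls $B'\subset B''\subset4B$ whose radii differ by at least $\epsilon\sigma$, we have
$$\|u\|_{\mathscr H^2(B')}\le C\bigl(\|Au\|_{L^2(B'')}+\|u\|_{L^2(B'')}\bigr).\tag{4.2}$$
This is the usual interior estimate, applied on balls of radius $\epsilon h$ after a gauge transformation. Note also that $\mathscr H^2$ functions with compact support in $2\Omega$ belong to $D(A)$.

**Proposition 4.1.** *For $t\le1$ we have $\mathcal M_{3B}(t)\le C\sigma^d$.*

*Proof.* Let $K=(A+M)^{-1}$. By (1.3), $\|1_{4B}\Lambda^{-1}\|_m^m\le Ch^{-d}\sigma^d$. Together with (4.2) and Hölder's inequality, this gives
$$\|1_{B'}K^j\|_{m/j}\le C(h^{-d}\sigma^d)^{1/m}\|1_{B''}K^{j-1}\|_{m/(j-1)}.$$
After $m/2$ steps we get $h^d\|1_{3B}K^{m/2}\|_2^2\le C\sigma^d$. ∎

Put
$$t_0=t_0(\sigma)=\frac\hbar\sigma+\frac h\sigma\min\bigl(1,(\mu\sigma)^{-2}\bigr).$$
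By considering $\mu\le h^{-1/2}$ and $\mu\ge h^{-1/2}$ separately, one checks that $t_0\le Ch^{1/4}\eta_*$.

**Proposition 4.2.** *Let $\psi$ be adapted to $B$. Let $\mathsf D$ be defined by the plain model, or by the absorbing model when it applies. Then, for $z\in\Gamma$,*
$$t^m|\Phi(z)-\Phi^0(z)-\mathsf D|\le C(t_0/t)^{2m}\bigl(\mathcal M_{3B}(t)+t^m\sigma^d\bigr).\tag{4.3}$$

*Proof.* (a) Let $|z'-z|\le\epsilon t$, and let $L$ be the model operator at $z'$. In $4B$ it equals $\varrho(A-z')$.

Take concentric balls $B\subset B'\subset B''\subset3B$ and a cut-off $\chi$ at scale $\sigma$, equal to $1$ near $B'$ and supported well inside $B''$. If $\mu\sigma\le1$ put $\tilde\chi=\chi$. Otherwise put
$$\tilde\chi=\chi-\mu^{-1}\sum_k(\partial_k\chi)Q_k+\tfrac12\mu^{-2}\sum_{k,l}(\partial_k\partial_l\chi)Q_kQ_l .$$
In the second case the commutators telescope:
$$[\Pi_j,\tilde\chi]=-\tfrac i2h\mu^{-2}\sum_{k,l}(\partial_j\partial_k\partial_l\chi)Q_kQ_l .$$
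Moreover, $[\mathbf b,\tilde\chi]$ is an operator of order one in $\Pi$ with coefficients $O(\hbar/\sigma)$.

Let $u$ solve $Lu=0$ in $B''$. Then $u$ is locally in $\mathscr H^3$. In both cases (4.2) shows that $f=L\tilde\chi u=[L,\tilde\chi]u$ satisfies
$$\|f\|_{\mathscr H^{-1}}\le Ct_0\|u\|_{L^2(B'')}.$$

Take a cut-off $\chi_1\in C_0^\infty(B'')$ equal to $1$ near $\operatorname{supp}\chi$. Put $u_1=\chi_1(L+M')^{-1}f$ with a large constant $M'$. Then $\|u_1\|_{\mathscr H^1}\le C\|f\|_{\mathscr H^{-1}}$, and $f_1=\varrho^{-1}L(\tilde\chi u-u_1)$ has $L^2$ norm at most $C\|f\|_{\mathscr H^{-1}}$. Hence $\tilde\chi u-u_1\in D(A)$ and
$$\tilde\chi u=u_1+(A-z')^{-1}f_1 .$$
Since $\tilde\chi u=u$ on $B'$, this formula estimates the restriction map $S$ from solutions in $L^2(B'')$ to solutions in $L^2(B')$. Using Jensen's inequality for $\|1_{3B}(A-z')^{-1}\|_m$, we get
$$\|S\|\le Ct_0/t,\qquad h^d\|S\|_m^m\le C(t_0/t)^m\bigl(\mathcal M_{3B}(t)+t^m\sigma^d\bigr).$$

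(b) The operator $((A-z')^{-1}-L^{-1}\varrho)1_B$, followed by restriction to $3B$, has norm $O(1/t)$. Its range consists of solutions of $Lu=0$.

Restrict further to $B$ in $2m$ steps. Use the operator norm of $S$ in $m$ of them and its Schatten norm in the others. This bounds $h^d$ times the trace norm by $C/t$ times the right side of (4.3). Cauchy's estimate for the derivative of order $m-1$ in $z'$ gives (4.3). ∎

### 4.2. Contour integrals

For $0<t_1<1$ let $\Gamma(t_1)=\Gamma\setminus(-it_1,it_1)$, and put
$$\mathcal I(\psi,t_1)=\int_{\Gamma(t_1)}|z|^{m-1}|\Phi(z)-\Phi^0(z)|\,|dz| .$$

**Proposition 4.3.** *We have*
$$|(\nu_\psi-\nu^0_\psi)((-\infty,0])|\le C\bigl(\mathcal I(\psi,t_1)+\mathcal M_{|\psi|}(t_1)+\mathcal M^0_{|\psi|}(t_1)\bigr),\tag{4.4}$$
$$|\mathcal M_\psi(t_1)-\mathcal M_\psi^0(t_1)|\le C\mathcal I(\psi,t_1).\tag{4.5}$$

*Proof.* Let $\lambda\ge1-M$. Close $\Gamma(t_1)$ by the semicircle $|z|=t_1$ on the side opposite to $\lambda$. On that semicircle $|z-\lambda|^2\ge\lambda^2+t_1^2$. Hence
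$$\frac1{2\pi i}\int_{\Gamma(t_1)}\frac{z^{m-1}dz}{(z-\lambda)^m}=1_{\lambda\le0}+O\Bigl(\frac{t_1^m}{(\lambda^2+t_1^2)^{m/2}}\Bigr),$$
which gives (4.4). Estimate (4.5) follows from the identity
$$\frac{t_1^m}{(\lambda^2+t_1^2)^{m/2}}=c_mt_1\int_{\Gamma(t_1)}\frac{(z^2+t_1^2)^{m/2-1}}{(z-\lambda)^m}\,dz .$$
The integrand has no residue, so the path may be replaced by the segment between $\pm it_1$. There it is a Beta integral. ∎

Fix $\delta\in(0,1]$. For a regular ball put $\theta=(\mu\sigma^2)^{-1}+\sigma+\sigma^2/b$ and
$$\vartheta_B=\sigma^{1/2}+\min\bigl(\mu\sigma,(\mu\sigma)^{-1}\bigr)+\begin{cases}(b/\sigma^2)^{1/2},&\sigma^2\ge b,\\[2pt]\min\bigl(1,\ \theta^{\delta/4}\sigma^{-d}\int_{2B}\Delta^{-\delta}dy\bigr),&\sigma^2<b.\end{cases}$$
Note that $\vartheta_B\le3$ and $t_0\sigma^{-2}\le\hbar\sigma^{-4}\vartheta_B$.

**Proposition 4.4.** *Let $\psi$ be adapted to $B$. Then $\mathcal I(\psi,\eta_*)\le C(b+\eta_*)\sigma^d$. If $B$ is regular, $K\ge1$ and $Kt_0\le\eta_*$, then*
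$$\mathcal I(\psi,Kt_0)\le C\hbar\sigma^{d-4}\vartheta_B+CK^{-2m}\mathcal M_{3B}(Kt_0),\tag{4.6}$$
*where $C$ does not depend on $K$.*

*Proof.* By complex conjugation it suffices to consider $\operatorname{Im}z\le0$.

First we estimate the localization error (4.3). For $t\ge\eta_*$ it contributes $O(h^{m/2}\sigma^d)$, by Proposition 4.1. For $Kt_0\le t\le\eta_*$ it contributes $CK^{-2m}\mathcal M_{3B}(Kt_0)+Ct_0^m\sigma^d$, by (4.1). The terms $h^{m/2}\sigma^d$ and $t_0^m\sigma^d$ are $O(\hbar\sigma^d)$.

It remains to integrate $t^m|\mathsf D|$ with respect to $dt/t$. For each $t$ we may choose the model. The three sides where $t=1$ contribute $O(h^2\sigma^d)$, by (2.4). The first assertion now follows from $\int_{\eta_*}^1\mathcal E(t)\,dt/t\le C(b+\eta_*)$.

On a regular ball use (3.3) for $t\le\epsilon_1\sigma^2$ and (2.4) for larger $t$. The integral is then at most
$$C\sigma^d\bigl(h^2\sigma^{-6}\log(1+\sigma^2/b)+\hbar\sigma^{-7/2}\bigr)\le C\hbar\sigma^{d-4}\bigl(\min(1,(b/\sigma^2)^{1/2})+\sigma^{1/2}\bigr).$$
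This proves (4.6) unless $\sigma^2<b$ and $\theta$ is small.

In that case put $\varsigma=\theta^{\delta/4}$. Use (3.3) for $t\le\varsigma\sigma^2$ and (2.4) for $t\ge\sigma^2/\varsigma$. These two ranges contribute at most $C\hbar\sigma^{d-4}(\varsigma+\sigma^{1/2})$.

Between them Proposition 2.5 applies, and the integrand in (2.8) is at most $C\varsigma^{-1}\theta^\delta\Delta^{-\delta}$. So the middle range contributes at most $C\hbar\sigma^{-4}\varsigma^{-3}\theta^\delta\int_{2B}\Delta^{-\delta}dy$. Since $\varsigma^{-3}\theta^\delta=\varsigma$, we obtain (4.6). ∎

### 4.3. Main theorems

Put $\operatorname{d}(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$ and introduce the scaling function
$$\sigma(x)=\gamma_*+\epsilon_0\min(\gamma(x),\operatorname{d}(x)).$$
Its Lipschitz constant is small. Cover $\Omega$ by finitely many balls $B_i=B(x_i,\sigma_i)$, $\sigma_i=\sigma(x_i)$, such that the balls $4B_i$ have bounded overlap. Choose functions $\varphi_i\ge0$ adapted to $B_i$, with $\sum\varphi_i=1$ on $\Omega$.

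If $\sigma_i\ge2\gamma_*$, then $B_i$ is regular, and we put $\vartheta_i=\vartheta_{B_i}$. Otherwise we call $B_i$ *small* and put $\vartheta_i=1$. Let
$$\mathcal M_i=\mathcal M_{\varphi_i}(Kt_0(\sigma_i)),\qquad\mathcal E_i=\hbar\sigma_i^{d-4}\vartheta_i .$$
The constant $K$ is chosen below. For small $h$ we have $Kt_0\le\eta_*$.

For a small ball, (4.1), (4.5), (1.4), (1.5) and the first part of Proposition 4.4 give
$$\mathcal M_i\le\mathcal M_{\varphi_i}(\eta_*)\le C(b+\eta_*)\sigma_i^d\le C\mathcal E_i .$$
For the other balls Proposition 3.1 gives $\mathcal M^0_{\varphi_i}(Kt_0)\le CKt_0\sigma_i^{d-2}\le CK\mathcal E_i$. By (4.5) and (4.6),
$$\mathcal M_i\le CK\mathcal E_i+CK^{-2m}\sum_{j:\,B_j\cap3B_i\ne\emptyset}\mathcal M_j .$$

Multiply these inequalities by $w_i=(\operatorname{d}(x_i)+\gamma_*)^4$ and sum over $i$. Neighbouring weights are comparable. So for a large constant $K$ the last term is absorbed, and $\sum w_i\mathcal M_i\le C\sum w_i\mathcal E_i$.

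Now apply (4.4) to each $\psi\varphi_i$. Take $t_1=\eta_*$ on small balls and $t_1=Kt_0$ on the others. Near $\operatorname{supp}\psi$ we have $w_i\asymp1$. Therefore $h^d\mathsf R\le C\sum w_i\mathcal E_i$.

If $\operatorname{d}(x_i)\le\gamma(x_i)$, then $w_i\asymp\sigma_i^4$, so these balls contribute $O(\hbar)$ in total. Thus
$$h^d\mathsf R\le C\hbar+C\hbar\sum\nolimits'\sigma_i^{d-4}\vartheta_i,\tag{4.7}$$
where the sum runs over balls such that $\sigma_i\asymp\gamma_*+\gamma(x)$ on $2B_i$.

Since $\vartheta_i\le3$, the right side is at most $C\hbar\int(\gamma+\gamma_*)^{-4}dx$. In view of (1.5), we have proved our first main theorem.

**Theorem 4.5.** *Let $A\ge-c$, and let (0.1), (0.2) and (0.10) hold. Then*
$$\mathsf R\le Ch^{-d}\int_{B(0,3/4)}\min\bigl(\mu^{-1}h\,\gamma(x)^{-4},\ \mu h+h^{1/2}\bigr)\,dx,$$
*where $C$ depends only on $c$ and $d$.*

**Corollary 4.6.** *Estimate (0.5) holds whenever $\gamma^{-4}$ is integrable over $B(0,\frac34)$. In particular, by Proposition 1.2, it holds under plain microhyperbolicity.*

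**Theorem 4.7.** *Under the assumptions of Theorem 4.5, suppose that for some $\delta\in(0,1]$*
$$\int_{\{x\in B(0,3/4):\ \gamma(x)\le t\}}\Delta(x)^{-\delta}\,dx\le ct^4\qquad\text{for }0<t\le c^{-1}.\tag{4.8}$$
*Then $\mathsf R\le C\mu^{-1}h^{1-d}$, where $C$ depends only on $c$, $d$ and $\delta$.*

*Proof.* Group the balls in (4.7) according to the dyadic size $\sigma$ of $\sigma_i$. Groups with $\sigma\ge\epsilon$ contribute $O(1)$ to the sum. For each other group, (4.8) bounds both the total volume and $\sum\int_{2B_i}\Delta^{-\delta}$ by $C\sigma^4$. In particular the small balls contribute $O(1)$.

The remaining balls of a group contribute at most a constant times
$$\sigma^{1/2}+\min(\mu\sigma,(\mu\sigma)^{-1})+1_{\sigma^2\ge b}\,(b/\sigma^2)^{1/2}+1_{\sigma^2\le Cb}\,\theta^{\delta/4}.$$
If $\gamma_*^2\le\sigma^2\le Cb$, then $\eta_*\asymp\mu^{-1}$, and so $\mu\sigma^2\ge\epsilon$. Hence all four terms are summable over dyadic $\sigma$. ∎

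For constant $g$ and $F$, condition (4.8) holds if $\operatorname{Hess}V$ has rank at least four at every critical point of $V$.

## 5. Generic degeneration

Let $d\ge6$, and fix a smooth metric $g$ on the closed unit ball. Consider smooth potentials $(V_j,V)$ with non-degenerate $F$, in the $C^\infty$ topology. Let $n_0=d(d+1)/2$ be the dimension of the space of symmetric matrices. Put
$$\mathcal R(x)=\prod_{i\ne j}(f_i^2-f_j^2)\prod_{i,j,k}\ \prod_{\pm,\pm,\pm}(\pm f_i\pm f_j\pm f_k).$$
This is a polynomial in $\mathbf F$, so it is smooth, and $|\mathcal R|\le C\Delta$.

Call a zero $(x,\rho)$ of the map (1.1) *good* if there are local coordinates $(\Theta',u_1,u_2,\dots)$ in $(x,\rho)$-space with two properties:

- $\Theta'$ consists of $n_0+4$ components of $\Theta$;
- $\partial_{u_1}^N\mathcal R\ne0$ at this zero, for some $N\ge0$.

**Proposition 5.1.** *For almost every small constant skew matrix $F^0$ and almost every $(c_0,c')\in\mathbb R^{1+d}$, all zeros of $\Theta$ over the open unit ball are good for the data $F+F^0$, $V+c_0+c'\cdot x$.*

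*Proof.* (a) *Transversality.* Write $\Theta=\tilde\Theta\circ\Xi$, where
$$\Xi(x,\rho)=(\mathbf F(x),\rho,\Theta_0(x,\rho)),\qquad\tilde\Theta(\mathbf F,\rho,\xi)=([\mathbf F,\rho],\xi).$$
As a function of $(\rho,F^0,c_0,c')$, the map $\Xi$ is a submersion.

For $f,\lambda\in\mathbb R^r$, let $\mathbf F_f$ and $\rho_\lambda$ act on the $j$-th coordinate plane as $if_j$ and $\lambda_j$. Consider the finitely many subspaces $E\subset\mathbb R^{2r}$ cut out by relations of the forms $f_i=f_j$, $\lambda_i=\lambda_j$ and $f_i=f_j+f_k$. For each of them define
$$\pi_E(U,f,\lambda)=(U\mathbf F_fU^T,\ U\rho_\lambda U^T,\ 0),\qquad U\in O(d),\quad(f,\lambda)\in E .$$
By the parametric transversality theorem, for almost all parameters $\Xi$ is transversal to every map $\pi_E$. This means that, at a common value,
$$\operatorname{Ran}d\Xi+\operatorname{Ran}d\pi_E\ \text{ is the whole target space.}\tag{5.1}$$
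Since $\tilde\Theta\circ\pi_E=0$, we also have $\operatorname{Ran}d\pi_E\subset\operatorname{Ker}d\tilde\Theta$.

(b) *The rank.* At a zero of $\Theta$ the matrices $\mathbf F$ and $\rho$ commute. So $\Xi=\pi_E(U,f,\lambda)$ with all $f_j>0$, where $E$ is cut out by all the listed relations that hold at $(f,\lambda)$.

Suppose the pairs $(f_j,\lambda_j)$ take $n$ distinct values, with multiplicities $k_1,\dots,k_n$. Then $\dim E\le2n$, and the group $\prod U(k_i)$ fixes $(\mathbf F_f,\rho_\lambda)$. Hence
$$\operatorname{rank}d\pi_E\le\dim O(d)-\sum k_i^2+2n .$$
The source of $\Xi$ has dimension $d+n_0$, and its target has dimension $\dim O(d)+n_0+d+1$. So (5.1) forces $\sum k_i^2\le2n-1$.

The cokernel of $d\tilde\Theta$ consists of the symmetric matrices commuting with both $\mathbf F$ and $\rho$. Its dimension is $\sum k_i^2$. By (5.1),
$$\operatorname{rank}d\Theta=\operatorname{rank}d\tilde\Theta=n_0+2r+1-\sum k_i^2 .$$
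If $n=r$, this equals $n_0+r+1\ge n_0+4$. If $n<r$, it is at least $n_0+2(r-n)+2\ge n_0+4$. So we can choose $\Theta'$.

(c) *Resonances.* If $\mathcal R\ne0$ at the zero, take $N=0$. Otherwise choose $\dot f\in\mathbb R^r$ which violates all the relations $f_i=f_j$ $(i\ne j)$ and $f_i=f_j+f_k$. The vector $(U\mathbf F_{\dot f}U^T,0,0)$ lies in $\operatorname{Ker}d\tilde\Theta$. By (5.1) it equals $d\Xi(u)$ plus a vector from $\operatorname{Ran}d\pi_E$. Then $u\in\operatorname{Ker}d\Theta$.

Along any curve tangent to $u$, the frequencies are $f+s(\dot f-f')+O(s^2)$, where $f'$ satisfies all the resonance relations that hold for $f$. So $u\neq0$, and every factor of $\mathcal R$ has modulus at least $\epsilon|s|$ for small $s$. Thus $\mathcal R$ vanishes to finite order along the curve. Complete $\Theta'$ to coordinates with $\partial_{u_1}=u$ at the zero. ∎

Suppose that all zeros in the compact set $\{|x|\le\frac34,\ 0\le\rho\le C\}$ are good. Cover them by finitely many coordinate boxes on which the corresponding derivative $\partial_{u_1}^N\mathcal R$ is bounded away from zero. On the rest of the compact set, $|\Theta|\ge\epsilon$. These properties persist under small $C^\infty$ perturbations of the potentials.

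If $|f^{(N)}|\ge\epsilon$ on an interval, then $\operatorname{mes}\{|f|\le s\}\le Cs^{1/N}$ there. Applying this in the variable $u_1$, we find that within the boxes
$$\operatorname{mes}\{(x,\rho):|\Theta|\le t,\ |\mathcal R|\le s\}\le Ct^{n_0+4}s^{2\delta}$$
for some $\delta>0$.

If $\gamma(x)\le t$, then by Proposition 1.1 we have $|\Theta(x,\rho)|\le Ct$ for all $\rho$ in some ball of radius $t$. Hence, for small $t$,
$$\operatorname{mes}\{x:\gamma\le t,\ \Delta\le s\}\le Ct^4s^{2\delta}.$$
Summation over dyadic $s$ gives (4.8), and Theorem 4.7 applies. We have proved the following.

**Theorem 5.2.** *Let $d\ge6$ be even, and let $g$ be a fixed smooth metric. Among smooth potentials $(V_j,V)$ with magnetic field of full rank, there is an open dense set on which*
$$\mathsf R\le C\mu^{-1}h^{1-d}\qquad\text{for all }0<h\le1,\quad1\le\mu\le ch^{-1}.$$
*The constant is locally uniform on this set. Any given potentials enter this set after the addition of almost any small homogeneous magnetic field and almost any affine electric potential.*

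## 6. Final remarks

### 6.1. The exponent four

Let $\mathsf R(\tau)$ denote (0.4) at the energy $\tau$. The next example uses a cubic resonance of the kind studied classically in [I1].

**Proposition 6.1.** *Let $d\ge4$, $\mu h=1$ and $x'=(x_1,x_2,x_3)$. There is a smooth operator with $\gamma\asymp|x'|$ at all energies $|\tau|\le\epsilon$, such that for large $\mu$*
$$\sup_{|\tau|\le\epsilon}\mathsf R(\tau)\asymp\mu^{-3/2}h^{-d}.$$
*Consequently (0.6) is attained, and it fails if $\gamma^{-4}$ is replaced by $\gamma^{-p}$ with $p<4$.*

*Proof.* Take $F=J$, $f_1=2$, $f_2=1$, and $f_j=j$ for $j\ge3$. In the unit ball let
$$A=2(\Pi_1^2+\Pi_2^2)+e^{x_1}\Pi_3^2+e^{-x_1}\Pi_4^2+\sum_{j\ge3}f_j(\Pi_{2j-1}^2+\Pi_{2j}^2)+|x'|^2-4-\sum_jf_j .$$
Extend the coefficients to $\mathbb R^d$ as in Subsection 1.2, and take $\psi\ge0$ with $\psi(0)>0$. By (0.8), $\gamma\asymp|x'|$, so Theorem 4.5 gives the upper bound.

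The only Landau level near $0$ is $|x'|^2$. It is double, with $(\alpha_1,\alpha_2)=(1,0)$ and $(0,2)$. Hence $\int\varkappa\,dy\le Ct^{3/2}$ and $\int|y'|\varkappa\,dy\le Ct^2$.

We use (2.9) and (2.10). Here $c_k=0$ and $H_k=\partial_kV+[S_k,H]$ with bounded coefficients in $S_k$, while $\partial_kV=O(|y'|)$. So every term containing $X$ gains a factor $t^{1/2}$.

The cubic part of $Y$ is $\pm\Pi_2(e^{y_1}\Pi_3^2-e^{-y_1}\Pi_4^2)$. Its matrix element between the two states of the double level has nonzero modulus, independent of $y$. Terms in which some factor $G$ acts outside this level gain a factor $t$. Therefore, with a constant $c_1>0$,
$$\mathsf D=c_1\mu^{-2}\int\frac{\psi(y)\,dy}{(|y'|^2-z)^{m+2}}+O\Bigl(\mu^{-2}t^{-m-1/2}\bigl((\mu t)^{-1}+t^{1/2}\bigr)\Bigr).$$
The integral is asymptotic to a positive multiple of $(-z)^{-m-1/2}$. Taking $t=K\mu^{-1}$ with a large constant $K$, we get $t^m|\mathsf D|\ge\epsilon\mu^{-3/2}$.

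Here $\mathsf D=\Phi-\Phi^0$. Integration by parts and Proposition 4.1 give $t^m|\mathsf D|\le Ch^d\sup_{|\tau|\le\epsilon}\mathsf R(\tau)+Ct^m$. This proves the lower bound. With $p<4$ the integral in (0.6) would be $o(\mu^{-3/2})$. ∎

### 6.2. Smoothness

**Proposition 6.2.** *Let $2<l<3$. Estimate (0.5) does not hold uniformly for $V$ in a bounded subset of $C^l$, even if $g=I$, $F=J$ and $|\nabla V|\ge\frac12$ in the unit ball.*

*Proof.* Let $V^0(x_1)$ be smooth, increasing and bounded with all its derivatives, and let $V^0=x_1-2$ on $[-1,1]$. Take $\psi=\psi_1(x_1)\psi_2(x_2,\dots,x_d)$ with $\int\psi_2=1$. Take a nonzero cut-off $\chi\ge0$ such that $\psi_1=1$ near $\operatorname{supp}\chi$.

Fix a small $b$ and put
$$s_\alpha=2-b(2|\alpha|+r),\qquad U(x_1)=b^l\chi(x_1)\bigl(1-\cos(\pi(x_1-s_0)/b)\bigr).$$
Then $U$ is bounded in $C^l$ uniformly in $b$, and $U(s_\alpha)=U'(s_\alpha)=0$. So $V=V^0$ and $V=V^0+U$ have the same magnetic Weyl expression at the energy $0$.

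For either potential, $A$ commutes with the first coordinate of the guiding centre. Its fibres are $H(s)=\sum\Pi_j^2+V(s+\mu^{-1}Q_1)$. Let $\lambda_\alpha(s)$ and $u_\alpha(s)$ be their eigenvalues and normalized eigenvectors. Then
$$h^d\int\psi\,e(x,x,0)\,dx=(2\pi)^{-r}b^r\sum_\alpha\int_{\lambda_\alpha(s)\le0}\bigl(\psi_1(s+\mu^{-1}Q_1)u_\alpha,u_\alpha\bigr)\,ds .$$

Let $\mu\to\infty$ with $b$ fixed. Only the first oscillator is perturbed, and its eigenvalues are simple. With $a_\alpha=b(2\alpha_1+1)/4$, perturbation theory gives
$$\lambda_\alpha=b(2|\alpha|+r)+V+\mu^{-2}\bigl(a_\alpha V''-\tfrac14V'^2\bigr)+O_b(\mu^{-3}),$$
$$(\psi_1u_\alpha,u_\alpha)=\psi_1+\mu^{-2}\bigl(a_\alpha\psi_1''-\tfrac12\psi_1'V'\bigr)+O_b(\mu^{-3}\langle s\rangle^{-2}).$$

Since $\psi_1'U'=0$, adding $U$ does not change the second expansion. It moves the zero of $\lambda_\alpha$ by $-\mu^{-2}a_\alpha\pi^2b^{l-2}\chi(s_\alpha)+O_b(\mu^{-3})$. Moreover $b^r\sum_\alpha a_\alpha\chi(s_\alpha)\asymp1$.

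So for one of the two potentials and large $\mu$ we have $h^d\mathsf R\ge\epsilon\mu^{-2}b^{l-2}=\epsilon b^{l-3}\hbar$. Now let $b\to0$. ∎

### 6.3. Open problems

For $d=4$ the argument of Section 5 gives only $\operatorname{mes}\{\gamma\le t\}=O(t^3)$, and (0.6) then loses a factor $\gamma_*^{-1}$. The loss arises because we localize in $x$ but not in the actions $\lambda_j$.

**Problem 6.3.** Find a version of (0.6) which is local in the actions. It should cover generic data for $d=4$. It may also reach [I2, Conjecture 1(ii)], on generic fields with an arbitrary potential $V$, which we do not prove.

**Problem 6.4.** Remove the term $h^{1/2}$ from (0.6). It matters only for $\mu\le h^{-1/2}$, and [So, Mi] suggest that it is not needed.
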